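# Regular and Chaotic Behaviors of the Strongly Forced Modified Rayleigh–Duffing Oscillator: a Sharp Threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the forcing amplitude at which nonlinear damping removes chaos from the modified Rayleigh–Duffing oscillator. The damping parameter $\epsilon$ is small, and the amplitude $F$ lies, up to logarithms, between $\epsilon^{-12/13}$ and $\epsilon^{-4/3}$. We prove that the Poincaré map is governed by a circle map and obtain an asymptotically sharp threshold $F_*\propto\epsilon^{-36/35}$. Above it there is exactly one bounded solution, so hysteresis and chaos are absent. Below $F_*/10$ there are topological horseshoes. Throughout the range, the topological entropy equals $\frac{35}{24}\log^+(F_*/F)$ up to an error of at most 4. The results include the single-well case, and the proofs use no numerical computation.

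## 1. Introduction

Driven nonlinear oscillators model ship rolling, vibration isolators and micromechanical resonators. In these systems the damping often depends nonlinearly on the velocity, and one wants to know when it is strong enough to make the response predictable.

Miwadinou, Monwanou, Aïnamon and Chabi Orou [1] studied this question for the modified Rayleigh–Duffing oscillator. They found hysteresis by harmonic balance. For a single-well potential they observed numerically that chaos comes and goes as the forcing and damping vary. Analytic criteria for this model and its relatives [2, 3, 4] use Melnikov's method. They need a separatrix and weak forcing, so they do not cover that case, and they do not establish global regularity. Ravindra and Mallik [5] examined routes to chaos under power-law damping. Cheng and Yang [6] obtained entropy bounds for a Duffing equation from numerically located horseshoes.

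The closest earlier work on strong forcing concerns linear damping. Parlitz and Lauterborn [7] observed a repeating bifurcation pattern in the Duffing equation. Byatt-Smith [8] studied large forcing by matched asymptotic expansions. Eilenberger and Schmidt [9] reduced slowly driven Duffing-type oscillators asymptotically to a cosine circle map. We take from [8, 9] the picture of a slow response interrupted by kicks. That kicks followed by shear produce chaos is the mechanism of Wang and Young [10].

Here we treat the full equation of [1] rigorously, in a range where its cubic damping dominates. Each zero of the force excites a fast oscillation. In suitable units, the damping reduces its amplitude to order $(\epsilon F^{13/12})^{-1/2}$ before the next zero. Its final phase depends on its initial amplitude with a sensitivity of order $(\epsilon F^{3/4})^{-1/4}$. The product of these factors, $(\epsilon F^{35/36})^{-3/4}$, decides between regular and chaotic motion. To our knowledge this law, its sharp form and the resulting entropy formula are new.

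Section 2 presents the model and the theorem. Section 3 derives the amplitude and phase of the oscillatory states. Section 4 constructs the Poincaré map and proves the theorem, and Section 5 concludes.

## 2. Model

The oscillator is

$$\ddot x+\epsilon\mu(1-\dot x^2)\dot x+\epsilon\beta\dot x^2+\epsilon k_1x\dot x+\epsilon k_2x\dot x^2+(\gamma+\alpha\cos\Omega t)x+\lambda x^3=F\cos\Omega t.\tag{1}$$

Fix $\mu\ne0$, $\lambda>0$, $\Omega>0$ and arbitrary real $\beta,k_1,k_2,\gamma,\alpha$. We take $\epsilon>0$ and

$$\epsilon^{-12/13}\log(1/\epsilon)\le F\le\epsilon^{-4/3}/\log(1/\epsilon).\tag{2}$$

Let $P$ be the map of period $2\pi/\Omega$. Let $\mathcal A$ be the set of initial values of solutions that are bounded on the whole real line, and let $h_{\rm top}$ be the topological entropy of $P$ on $\mathcal A$. Put

$$F_*=C_*\,(\epsilon|\mu|)^{-36/35}\lambda^{37/70}\Omega^{-3/35},\qquad G=(F_*/F)^{35/48},\tag{3}$$

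where $C_*>0$ is an absolute constant, defined in (18).

**Theorem.** *Let $0<\delta<1/10$. For all sufficiently small $\epsilon$, the following hold in the range (2).*

1. *The set $\mathcal A$ is nonempty and compact, with zero area. Its solutions satisfy $x(t)=(F\cos\Omega t/\lambda)^{1/3}+O(F^{1/4})$. If $\mu<0$, it attracts every solution. If $\mu>0$, every solution starting outside it is unbounded in forward time.*
2. *If $F\ge(1+\delta)F_*$, there is exactly one bounded solution, and it has period $2\pi/\Omega$. For $\mu<0$ all solutions converge to it exponentially.*
3. *For some $F\in[(1-\delta)F_*,F_*]$, the map $P$ has a saddle fixed point and $\mathcal A$ is infinite.*
4. *If $F\le F_*/10$, then $P$ is semiconjugate, on a compact invariant set, to the full shift on $n^2$ symbols, where $n=\lfloor2(1-\delta)G/\pi\rfloor-1\ge2$.*
5. *With $\log^+=\max(\log,0)$, one has $\left|h_{\rm top}-\frac{35}{24}\log^+(F_*/F)\right|\le4$.*

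Reversing time changes $(\mu,k_1)$ to $(-\mu,-k_1)$ and preserves entropy. We therefore assume $\mu<0$. Set

$$\ell=(F\sqrt\lambda/\Omega^3)^{1/4},\quad a=\epsilon|\mu|\Omega^3\ell^3/\lambda,\quad s=\ell(\Omega t+\pi/2),\quad x=\Omega\ell\lambda^{-1/2}X.$$

With primes for $d/ds$, Eq. (1) becomes

$$\mathcal L[X]:=X''+X^3+aN+\ell^{-2}\gamma_1X-p=0,\tag{4}$$

where $p=\ell\sin(s/\ell)$, $\gamma_1=\Omega^{-2}(\gamma+\alpha\sin(s/\ell))$, and

$$N=X'^3+b_1\ell^{-1}XX'^2+b_2\ell^{-2}X'^2+b_3\ell^{-3}XX'+b_4\ell^{-4}X'.$$

The coefficients are fixed:

$$b_1=\frac{k_2}{|\mu|\Omega},\quad b_2=\frac{\beta\sqrt\lambda}{|\mu|\Omega^2},\quad b_3=\frac{k_1\sqrt\lambda}{|\mu|\Omega^3},\quad b_4=-\frac{\lambda}{\Omega^4}.$$

Note that $N$ is a homogeneous cubic in $X'$, $X/\ell$ and $\ell^{-2}$. Replacing $X(s)$ by $-X(s+\pi\ell)$ only changes the signs of $b_2,b_3,\alpha$. So estimates on one half-period apply to all of them.

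As $\epsilon\to0$, condition (2) gives

$$\ell\to\infty,\qquad a\to0,\qquad a\ell^{4/3}/\log\ell\to\infty.\tag{5}$$

On bounded intervals of $s$, Eq. (4) then tends to

$$X''+X^3=s.\tag{6}$$

We cut each half-period at a large distance $S$ from its ends, choosing $S$ first and $\epsilon$ afterwards. The symbol $o(1)$ refers to $\epsilon\to0$ at fixed $S$. The symbol $\eta$ stands for any quantity with $\lim_{S\to\infty}\limsup_{\epsilon\to0}|\eta|=0$. Both are uniform in $F$ and in the solutions considered. Constants $c,C>0$ do not depend on $\epsilon$ or $F$, nor on $S$ unless stated.

## 3. Oscillatory states

### 3.1. The slow response

On $0<s<\pi\ell$ define

$$q=p^{1/3},\quad\omega=\sqrt3\,q,\quad h=\omega^{-3/2},\quad\phi=\int_0^s\omega\,ds,\quad\Phi=\phi(\pi\ell)\asymp\ell^{4/3}.$$

Let $\sigma=\min(s,\pi\ell-s)$ and $\tau=\min(\phi,\Phi-\phi)$. From now on a dot means $d/d\phi$. For $\sigma\ge1$,

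$$q\asymp\sigma^{1/3},\quad q^{(j)}=O(\sigma^{1/3-j}),\quad\tau\asymp\sigma^{4/3},\quad h\asymp\tau^{-3/8},\quad\dot h=O(\tau^{-11/8}).$$

Equation (6) is included as the *limit case* $a=0$, $\ell=\infty$. There $p=\sigma=s$, $\tau=\phi$ and $h^2=(4\sqrt3\,\phi)^{-3/4}$.

Let $Q$ be a function with

$$Q-q=O(\sigma^{-7/3}),\qquad Q'-q'=O(\sigma^{-3}).\tag{7}$$

Substituting $X=Q+\omega^{-1/2}Y$ in (4) and multiplying by $h$ gives

$$\ddot Y+Y+\sqrt3\,hY^2+h^2Y^3+a\dot Y^3=\mathcal R-h\mathcal L[Q].\tag{8}$$

Here $\mathcal R$ is a cubic polynomial in $Y,\dot Y$ without constant term. Its coefficients of degrees one, two and three are respectively

$$O(\tau^{-2}+a\tau^{-5/4}),\qquad O(h\tau^{-2}+a\tau^{-5/8}),\qquad O(a\tau^{-1}).\tag{9}$$

Indeed, the terms without $a$ have linear coefficients $h(\omega^{-1/2})''$, $3(Q^2-q^2)/\omega^2$ and $\ell^{-2}\gamma_1/\omega^2$, all $O(\tau^{-2})$. Their quadratic coefficient is $3(Q-q)\omega^{-5/2}=O(h\tau^{-2})$. The term $hN$ is the homogeneous cubic evaluated at

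$$\begin{aligned}\omega^{-1/2}X'&=\dot Y+O(\tau^{-1})Y+O(\tau^{-5/8}),\\ \omega^{-1/2}X/\ell&=O(\tau^{-1})Y+O(\tau^{-5/8}),\\ \omega^{-1/2}\ell^{-2}&=O(\tau^{-5/8}),\end{aligned}$$

which gives the rest of (9). We write $z=Y-i\dot Y$.

**Lemma 1.** *There is a constant $S_0$ such that (4) has a solution $\bar X$ satisfying (7) for $\sigma\ge S_0$.*

*Proof.* The $j$th derivative of $\mathcal L[q]$ is $O(\sigma^{-5/3-j})$. Hence $Q=q-\mathcal L[q]/(3q^2)$ satisfies (7), and substitution gives $\mathcal L[Q]=O(\sigma^{-13/3})$. By (8),

$$|\dot z-iz|\le C(\tau^{-5/4}|z|+|z|^2+|z|^3+\tau^{-29/8}).$$

Start from $z=0$ at $s=\pi\ell/2$ and integrate towards either end. While $|z|\le\tau^{-5/2}$, the right side is $O(\tau^{-29/8})$, so $|z|\le C\tau^{-21/8}$. This improves the assumed bound for large $\tau$, which therefore persists. It gives $\bar X-Q=O(\sigma^{-7/2})$ and $\bar X'-Q'=O(\sigma^{-19/6})$. ∎

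From now on $Q=\bar X$, so that $\mathcal L[Q]=0$.

### 3.2. Amplitude and phase

An analytic Hamiltonian with one degree of freedom has a convergent Birkhoff normal form at a nondegenerate minimum [11]. Apply this to $\ddot Y+Y+\sqrt3Y^2+Y^3=0$. There is a local real-analytic change $\zeta=\Psi(z)=z+O(|z|^2)$ after which $\dot\zeta=i\varpi(|\zeta|^2)\zeta$.

For $\ddot Y+Y+c_2Y^2+c_3Y^3=0$, the frequency at amplitude $A$ is $1+\frac1{24}(9c_3-10c_2^2)A^2+\cdots$ [12]. Thus

$$\varpi(J)=1-\tfrac78J+O(J^2).$$

In the region where $h|z|+a|z|^2$ is below a small constant, put

$$\zeta=h^{-1}\Psi(hz),\qquad w=\zeta+\tfrac{ia}{32}(2\zeta^3-6\zeta\bar\zeta^2+\bar\zeta^3).$$

The damping contributes $a(z-\bar z)^3/8$ to $\dot z$, and the second change removes its three nonresonant monomials. Write $w=e^{u+i\theta}$ and $I=|w|^2$. Then

$$\dot u=-\tfrac38aI+\operatorname{Re}R,\qquad\dot\theta=\varpi(h^2I)+\operatorname{Im}R,\tag{10}$$

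where $|R|+|\partial_uR|+|\partial_\theta R|\le C\chi$ and

$$\chi=\tau^{-11/8}|w|+\tau^{-2}+a\tau^{-5/4}+a\tau^{-5/8}|w|+a\tau^{-3/8}|w|^3+a^2|w|^4.\tag{11}$$

To check this, note that $wR$ has three sources:

- The variation of $h$ gives $O(|\dot h||w|^2)$.
- The polynomial $\mathcal R$ gives the second, third and fourth terms of (11), by (9) and the smallness of $h|w|$.
- The action of the two changes on the damping term, and of the second change on the nonlinear frequency, gives $O(ah|w|^4+a^2|w|^5)$.

These bounds also hold when $w,\bar w$ are independent complex variables. Cauchy's inequalities then give the derivative bounds.

Let $T=\phi(S)$ and $m(x)=\min(x,1/a)^{1/4}$. Let $\xi=(U,V)$ be an infinitesimal variation of $(u,\theta)$, and put $\|\xi\|_T=|U(T)|+T^{-1/4}|V(T)|$.

**Lemma 2.** *Fix $B$, and suppose $0<|w(\psi)|\le B$ for some $\psi\in[T,\Phi-T]$. For large $S$ and small $\epsilon$, and for $\psi\le\phi\le\Phi-T$,*

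$$\int_\psi^{\Phi-T}\chi\,m(\tau)\,d\phi\le C(T^{-1/8}+a^{1/8}),\tag{12}$$

$$I(\phi)^{-1}=(1+\eta)\left(I(\psi)^{-1}+\tfrac34a(\phi-\psi)\right).\tag{13}$$

*If $\psi=T$, then for $T\le\phi_0\le\phi$,*

$$|\xi(\phi)|\le Cm(\phi)|\xi(\phi_0)|,\qquad|\xi(\phi)|\le Cm(\phi)\|\xi\|_T,\tag{14}$$

*and*

$$\xi(\Phi-T)=(0,-KU(T))+\eta\,a^{-1/4}\|\xi\|_T,\qquad K=(1+\eta)\frac74\int_T^{\Phi-T}\frac{h^2I^2}{I(T)}\,d\phi.\tag{15}$$

*Statements (12)–(14) also hold in the limit case, about any solution $Q$ of (6) satisfying (7).*

*Proof.* By (10), $(1/I)^{\displaystyle\cdot}=\frac34a-2\operatorname{Re}R/I$. This gives (13) with a factor $\exp(O(\int|R|))$ in place of $1+\eta$.

As long as $\int|R|\le1$, we thus have $I\le C/(1+ax)$, where $x=\min(\phi-\psi,\Phi-\phi)\le\tau$. The solution stays in the domain of $w$, and

$$\chi\le C\left(\tau^{-11/8}+a\tau^{-5/4}+\frac{ax^{-5/8}}{(1+ax)^{1/2}}+\frac{ax^{-3/8}}{(1+ax)^{3/2}}+\frac{a^2}{(1+ax)^2}\right).$$

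Use $m\le\tau^{1/4}$ for the first term and $m\le a^{-1/4}$ for the others. The five contributions to (12) are of orders at most $T^{-1/8}$, $a^{3/4}$, $a^{3/8}$, $a^{1/8}$ and $a^{3/4}$. Since $m\ge1$, the integral of $|R|$ never reaches 1. This proves (12) and (13).

Now let $\psi=T$, so that $I\le C/(1+a\phi)$. The variations satisfy

$$\dot U=-\tfrac34aIU+O(\chi|\xi|),\qquad\dot V=2\varpi'(h^2I)h^2IU+O(\chi|\xi|).$$

Without the error terms, the propagator from $\phi_0$ to $\phi$ is

$$\mathcal M(\phi,\phi_0)=\begin{pmatrix}\Lambda(\phi)&0\\ \int_{\phi_0}^\phi2\varpi'h^2I\Lambda&1\end{pmatrix},\qquad\Lambda(\phi)=\exp\left(-\tfrac34a\int_{\phi_0}^\phi I\right)\le1.$$

Its lower left entry is at most $C\int_{\phi_0}^\phi\tau^{-3/4}(1+a\phi')^{-1}d\phi'$ in modulus. This is always $O(m(\phi))$. If $\phi_0\ge\Phi/2$, it is also $O(\tau(\phi_0)^{1/4}/(1+a\Phi))=O(m(\tau(\phi_0)))$. Considering the two halves of the interval separately gives

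$$\|\mathcal M(\phi,\phi_0)\|\,m(\phi_0)\le C\,m(\phi)\,m(\tau(\phi_0)).$$

By (12), the integral term in the variation-of-constants formula is therefore at most $\eta\,m(\phi)\sup(|\xi|/m)$. We also have $|\mathcal M(\phi,T)\xi(T)|\le Cm(\phi)\|\xi\|_T$. Absorbing the integral term proves (14), and gives

$$\xi(\Phi-T)=\mathcal M(\Phi-T,T)\xi(T)+\eta\,a^{-1/4}\|\xi\|_T.$$

Finally, for $\phi_0=T$, Eq. (10) gives $\Lambda=(1+\eta)I/I(T)$. Moreover $2\varpi'=-\frac74(1+\eta)$ and $T^{1/4}=o(a^{-1/4})$. This proves (15). ∎

### 3.3. Passage through a zero of the force

The next lemma shows that every zero of the force excites an oscillation.

**Lemma 3.** *Equation (6) has exactly one solution $X_+$ satisfying (7) as $s\to+\infty$. Both $\bar X(s)$ and $\bar X(\pi\ell-s)$ converge to it, locally in $C^1$ on $[S_0,\infty)$. Along the solution $X_-(s)=-X_+(-s)$, the amplitude $|w|$ about $X_+$ tends to a limit $\rho_*\in(0,\infty)$ as $s\to+\infty$.*

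*Proof.* By Lemma 1 and the Arzelà–Ascoli theorem, both families have limit points, and these solve (6) and satisfy (7). Call one of them $X_+$ and take $Q=X_+$.

For any other solution of (6), consider

$$\mathcal H=\tfrac12\dot Y^2+Y^2\left(\tfrac12+\tfrac{hY}{\sqrt3}+\tfrac{h^2Y^2}4\right)\asymp\dot Y^2+Y^2+h^2Y^4.$$

We have $\dot h=-3h/(8\phi)$, and $-(y/\sqrt3+y^2/2)\le\frac12+y/\sqrt3+y^2/4$ for all real $y$. So (8) and (9) give

$$\dot{\mathcal H}\le\left(\frac3{8\phi}+C\phi^{-2}\right)\mathcal H.$$

Hence $z=O(\phi^{3/16})$ and $hz\to0$, so (10) eventually applies. It gives $\dot u=O(\phi^{-19/16})$, and $|w|$ has a finite positive limit. Since (7) forces $w\to0$, the solution $X_+$ is unique and the convergence follows.

It remains to prove $X_-\ne X_+$. Otherwise $X=X_+$ is odd and $X(0)=0$. Put

$$J=\tfrac12X''^2+\tfrac32X^2X'^2-X'.$$

Differentiating (6) gives $X'''+3X^2X'=1$, and hence $J'=3XX'^3$. By (7), $J\to0$ and $X'\to0$ at $+\infty$, and $X,X'>0$ for large $s$.

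Let $(s_0,\infty)$ be the maximal interval on which $X,X'>0$. Then $s_0\ge0$, and $J<0$ on $[s_0,\infty)$. This rules out $X'(s_0)=0$, so $X(s_0)=0$ and $X'(s_0)>0$.

Now $X''(s_0)=s_0\ge0$ and $X'''(s_0)=1$, so $X''>0$ just after $s_0$. Since $X'\to0$, there is a first $s_1>s_0$ with $X''(s_1)=0$. At that point $X^3=s_1$, and convexity gives $X\le s_1X'$. Thus $X^2X'\ge1$, and

$$J(s_1)=X'\left(\tfrac32X^2X'-1\right)>0,$$

a contradiction. ∎

We need one more constant. Consider the two-dimensional space of solutions of $y''+3X_-^2y=0$.

As $s\to-\infty$, this equation is the reflection of the linearization about $X_+$, which reads $\ddot Y+Y=O(\phi^{-2})Y$. Hence $(Y^2+\dot Y^2)^{1/2}$ converges to a Euclidean norm $|y|_-$ on the solution space.

As $s\to+\infty$, (14) gives $V=O(\phi^{1/4})$ and $\dot U=O(\chi|\xi|)=O(\phi^{-9/8})$. So $U$ has a limit $U_\infty(y)$, linear in $y$. This functional is nonzero, because $\xi(T)=(1,0)$ gives $U_\infty=1+O(T^{-1/8})$. Define

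$$\nu_*=\max_{|y|_-=1}|U_\infty(y)|>0.$$

The constants $\rho_*$ and $\nu_*$ depend only on Eq. (6).

## 4. Bifurcation and transition to chaos

### 4.1. The Poincaré map

On the section $\Sigma_j=\{s=j\pi\ell-S\}$, use the coordinate $w$ of the half-period that ends at $j\pi\ell$. Rescale it as

$$v=e^{-i\vartheta}w/r,\qquad r=(\tfrac34a\Phi)^{-1/2}=o(1),$$

where the angle $\vartheta$ depends only on $S$ and is chosen below. Let $H_j$ be the flow map from $\Sigma_j$ to $\Sigma_{j+1}$. Then $H_{j+2}=H_j$, and $H_1\circ H_0$ is conjugate to $P$. Let $\mathbb D=\{|v|\le2\}$.

**Lemma 4.** *On $\mathbb D$ one has $H_j=\exp(f_j+ig_j)$, with smooth real functions satisfying*

$$f_j=\eta,\qquad df_j=\eta G|dv|,\qquad dg_j=G\operatorname{Re}dv+\eta G|dv|.\tag{16}$$

*Moreover $\det DH_j=o(1)$.*

Thus $H_j$ is close to the circle map $\theta\mapsto g_j(0)+G\cos\theta$.

*Proof.* Take $j=0$. The flow from $s=-S$ to $s=S$ converges smoothly on compact sets to that of (6). By Lemma 3 the coordinates converge too, and the point $w=0$ of $\Sigma_0$ corresponds in the limit to $X_-$.

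Since $r\to0$, Section 3.3 applies to every point of $\mathbb D$. For a suitable $\vartheta$, we have at $s=S$

$$|w|=\rho_*+\eta,\qquad U(T)=-\nu_*r\operatorname{Re}dv+\eta r|dv|,\qquad\|\xi\|_T\le Cr|dv|.$$

By (13), $I=(1+\eta)\rho_*^2/(1+\frac34a\rho_*^2\phi)$ on the rest of the half-period. At its end $|w|=(1+\eta)r$, so $f_0=\eta$.

In the integral in (15), the part $\phi\ge\Phi/2$ is $O(\Phi^{1/4}(a\Phi)^{-2})=o(a^{-1/4})$. In the other part, substitute $x=\frac34a\rho_*^2\phi$. For bounded $x$ we have $\phi=o(\Phi)$, so $h^2\sim(4\sqrt3\,\phi)^{-3/4}$. Dominated convergence and $\int_0^\infty x^{-3/4}(1+x)^{-2}dx=3\sqrt2\,\pi/4$ give

$$K=(1+\eta)K_*a^{-1/4},\qquad K_*=\tfrac{7\sqrt2\,\pi}{32}\,3^{3/8}\rho_*^{3/2}.\tag{17}$$

So (15) yields (16), with $\nu_*K_*a^{-1/4}r$ in place of $G$. To identify the two, put

$$G_*=\nu_*K_*\left(\tfrac{3\sqrt3}4\int_0^\pi\sin^{1/3}t\,dt\right)^{-1/2},\qquad C_*=G_*^{48/35}.\tag{18}$$

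Since $a\ell^{8/9}=\epsilon|\mu|\Omega^{1/12}\lambda^{-37/72}F^{35/36}$, we obtain

$$\nu_*K_*a^{-1/4}r=G_*(a\ell^{8/9})^{-3/4}=(F_*/F)^{35/48}=G.$$

Finally, the divergence of (10) is $-\frac34aI+O(\chi)$. The Jacobian from $T$ to $\Phi-T$ is therefore $O(r^2)$ in $(u,\theta)$ and $O(r^4)$ in $w$. The Jacobian across $[-S,S]$ is bounded for fixed $S$. ∎

### 4.2. The basin of attraction

**Lemma 5.** *Every solution of (4) exists for all later times and meets $\Sigma_j$ in $\mathbb D$ for all large $j$. A solution that is bounded for $s\le0$ does so for every $j$.*

*Proof.* Let

$$E_0=\tfrac12X'^2+\tfrac14X^4-pX+2\ell^{4/3}\asymp X'^2+X^4+\ell^{4/3}.$$

Young's inequality gives $X'N\ge-C(\ell^{-4}X^4+\ell^{-8})$. Hence

$$E_0'=-p'X-aX'N-\ell^{-2}\gamma_1XX'\le CE_0/\ell.$$

So solutions exist forward in time, and $E_0$ grows by at most a constant factor per half-period.

On $\pi\ell/4\le s\le\pi\ell/2$, put

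$$y=X-q,\qquad W=\tfrac32q^2y^2+qy^3+\tfrac14y^4,\qquad E=\tfrac12y'^2+W.$$

Then $W\asymp q^2y^2+y^4$, $yW_y\ge cW$ and $E_0\asymp E+\ell^{4/3}$. The equation is $y''=-W_y-aN-d$, with $d=q''+\ell^{-2}\gamma_1X$.

Writing $\varrho=\ell^{-2/3}+|y|/\ell$, we have

$$y'N\ge\tfrac12y'^4-C\varrho^4,\qquad|N|\le C(|y'|^3+\varrho^3),\qquad\varrho^4+\ell d^2\le C(E/\ell+\ell^{-7/3}).$$

Let $k=M\ell^{-1}\log\ell$ with $M$ fixed, and put $\tilde E=E+kyy'\asymp E$. Then

$$\tilde E'=-ay'N-y'd+q'(3qy^2+y^3)+k(y'^2-yW_y-ayN-yd).$$

We use the bounds

$$\begin{gathered}|q'(3qy^2+y^3)|\le CE/\ell,\qquad|y'd|+k|yd|\le C(E/\ell+\ell d^2),\\ k|yN|\le\tfrac14y'^4+C(\varrho^4+k^4y^4).\end{gathered}$$

They give

$$\tilde E'\le-\tfrac a4y'^4+ky'^2-ckW+C(\ell^{-1}+k^4)E+C\ell^{-7/3}.$$

Now $-\frac a4y'^4+2ky'^2\le4k^2/a$ and $\ell^{-1}+k^4=o(k)$. Therefore

$$\tilde E'\le-c_1k\tilde E+Ck^2/a,$$

where $c_1>0$ does not depend on $M$. Choose $M=8/(\pi c_1)$. The values $E_j$ of $E$ at the midpoints of successive half-periods then satisfy

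$$E_{j+1}\le C\ell^{-2}(E_j+\ell^{4/3})+Ck/a.$$

By (5), $k/a=o(\ell^{1/3})$. So $E_j=o(\ell^{1/3})$ for all large $j$, and for all $j$ if the solution is bounded in the past.

At such a midpoint, $|z|^2\le CE_j/\omega+o(1)=o(1)$. Apply (13) with $\psi=\Phi/2$. On the next section it gives $|w|^2\le(2+\eta)r^2$, so $v\in\mathbb D$. If $w=0$ at the midpoint, the same conclusion is immediate. ∎

### 4.3. Proof of the theorem

Choose $S$ large and then $\epsilon$ small, so that every $\eta$ is small in terms of $\delta$. Constants may now depend on $S$.

**Bounded motions (part 1).** By Lemma 4, each $H_j$ maps $\mathbb D$ into its interior and contracts area. By Lemma 5, $\mathcal A$ corresponds to $\bigcap_{i\ge0}(H_1\circ H_0)^i(\mathbb D)$. This set is nonempty and compact, has zero area and attracts all solutions. It contains every solution bounded in the past, which gives the assertion for $\mu>0$ after reversing time.

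On $\mathcal A$, Lemmas 1 and 2 give $X-p^{1/3}=O(1)$ for $\sigma\ge S$. The same holds on the remaining intervals of length $2S$. Undoing the scaling gives the formula for $x$.

**Regular motion (part 2).** By (16), $\|DH_j\|\le(1+\eta)G$ on the convex set $\mathbb D$. If $F\ge(1+\delta)F_*$, this bound is less than 1. Then $H_1\circ H_0$ is a contraction, and Lemma 5 completes the proof.

**Sharpness (part 3).** Let $(1-\delta)F_*\le F\le(1-\delta/2)F_*$. Then

$$1+\delta/3\le G\le2,\qquad a\asymp\ell^{-8/9},\qquad r\asymp\ell^{-2/9}.$$

We first show that $H_1=H_0+o(1)$. Multiply $b_2,b_3,\alpha$ by a parameter $\kappa\in[-1,1]$. The maps $H_0,H_1$ are the cases $\kappa=\pm1$, and all the estimates above are uniform in $\kappa$.

Differentiating (4) in $\kappa$ adds a source to the variational equation. It is $O(\ell^{-2})$ on $[-S,S]$ and $O(\ell^{-2}\sigma^{1/3})$ for $\sigma\ge S$. Its total size in the variable $z$ is

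$$O\left(\int h\,\ell^{-2}\sigma^{1/3}d\phi\right)=O(\ell^{-5/6}).$$

Along $\bar X$, the linearized flow in $z$ is bounded, by (9). The midpoint data of $\bar X$ move by $O(\ell^{-2})$ in this variable. So the origin of the coordinates on each section moves by $O(\ell^{-5/6})$.

Along solutions starting in $\mathbb D$, the forward linearized flow is $O(a^{-1/4})$, by (13), (14) and $|dw|=|w||\xi|$. Consequently

$$\partial_\kappa H=O(r^{-1}a^{-1/4}\ell^{-5/6})=O(\ell^{-7/18}),$$

as claimed.

Next, integrating (10) gives $g_0(i)=\Phi+O(a^{-1/4})$, for a determination continuous in $F$. Here $\Phi$ is a constant multiple of $F^{1/3}$ and $a^{-1/4}=o(\Phi)$. So some $F$ in our interval has $g_0(i)\equiv\pi/2\pmod{2\pi}$.

For this $F$, both maps $H_j$ are $\eta$-close in $C^1$ to

$$v\mapsto\exp\big(i(\pi/2+G\operatorname{Re}v)\big).$$

This map fixes $v=i$, with multipliers $-G$ and $0$. A hyperbolic fixed point persists under $C^1$ perturbation, so $H_1\circ H_0$ has a saddle with multipliers close to $G^2>1$ and $0$. Its unstable manifold consists of bounded solutions.

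**Horseshoes (part 4).** We use a crossing argument of the type in [13]. Let $\delta'=\delta/100$, and assume $|\eta|\le\delta'$ in (16). Both maps send $\mathbb D$ into the annulus $A=\{|\log|v||\le\delta'\}$.

Put $L_k=[k\pi+\delta',(k+1)\pi-\delta']$. Call a path in $A$ *crossing* if a continuous argument along it has range exactly $L_k$ for some integer $k$.

On a crossing path, $\operatorname{Re}v$ takes both values $\pm e^{-\delta'}\cos\delta'$. By (16),

$$|g_j(v)-g_j(0)-G\operatorname{Re}v|\le2\delta'G.$$

So $g_j$ takes on this path every value within $(1-\delta)G$ of $g_j(0)$. That interval contains $n$ of the intervals $L_k$. Their preimages under $g_j$ in $A$ are disjoint compact sets $B_{j,1},\dots,B_{j,n}$, which we choose with period 2 in $j$.

Every crossing path thus has, for each $i$, a subpath in $B_{j,i}$ whose image under $H_j$ is crossing. By induction, every finite itinerary through these sets is realized. By compactness, so is every bi-infinite itinerary. The orbits that stay in these sets form a compact invariant set, and their itineraries define the semiconjugacy. For $F\le F_*/10$ we have $G>5.35$, so $n\ge2$.

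**Entropy and Lyapunov exponents (part 5).** For every ergodic invariant measure on $\mathcal A$, the two Lyapunov exponents per period have negative sum. The larger is at most $2\log((1+\delta)G)$.

Ruelle's inequality [14] bounds the entropy of such a measure by the sum of its positive exponents. Taking the supremum over measures gives

$$h_{\rm top}\le2\log^+((1+\delta)G).$$

If $F\le F_*/10$, then $n\ge G/6$, so part 4 gives $h_{\rm top}\ge2\log G-2\log6$. Otherwise $G<6$, and $h_{\rm top}\ge0\ge2\log^+G-2\log6$. Since $2\log6<4$ and $2\log G=\frac{35}{24}\log(F_*/F)$, the theorem is proved. ∎

### 4.4. Influence of the parameters

To leading order, the threshold depends on the damping only through $\epsilon|\mu|$. It does not involve $\beta,k_1,k_2,\gamma$ or $\alpha$, so it is the same for single-well and double-well potentials.

For $F\ge(1+\delta)F_*$, the unique response is hyperbolic and varies smoothly with $F$ and $\Omega$. There is therefore no jump or hysteresis.

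By part 1, the fundamental harmonic of every periodic response in the range (2) has amplitude

$$\left(\frac{2\,\Gamma(7/6)}{\sqrt\pi\,\Gamma(5/3)}+o(1)\right)\left(\frac F\lambda\right)^{1/3}.$$

The constant is about $1.16$, whereas a one-term harmonic balance gives $(4/3)^{1/3}\approx1.10$.

## 5. Conclusion

We have turned the observation of [1], that nonlinear damping controls chaos, into a quantitative law. In the range (2), the largest amplitudes at which the bounded response fails to be unique are asymptotic to

$$F_*=C_*(\epsilon|\mu|)^{-36/35}\lambda^{37/70}\Omega^{-3/35}.$$

Below this value, the entropy follows $\frac{35}{24}\log(F_*/F)$ up to a bounded error. Stronger forcing thus weakens the chaos and finally removes it.

The theorem is asymptotic. The constant $C_*$ is defined through Eq. (6) but is not evaluated, and the particular parameter values simulated in [1] are not certified. We do not claim that the horseshoes are attractors. At $F\asymp\epsilon^{-4/3}$ the cubic damping enters the limit equation (6), and the behavior from that scale onward is not decided here.

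## References

1. C. H. Miwadinou, A. V. Monwanou, C. Aïnamon and J. B. Chabi Orou, *Regular and chaotic behaviors of modified Rayleigh-Duffing oscillator*, arXiv:1403.6843 (2014).
2. C. H. Miwadinou, A. V. Monwanou and J. B. Chabi Orou, *Effect of nonlinear dissipation on the basin boundaries of a driven two-well modified Rayleigh–Duffing oscillator*, Int. J. Bifurcation and Chaos 25 (2015), 1550024.
3. C. H. Miwadinou et al., *Melnikov chaos in a modified Rayleigh-Duffing oscillator with $\phi^6$ potential*, arXiv:1508.05664 (2015).
4. M. Siewe Siewe, H. Cao and M. A. F. Sanjuán, *Effect of nonlinear dissipation on the basin boundaries of a driven two-well Rayleigh–Duffing oscillator*, Chaos Solitons Fractals 39 (2009), 1092–1099.
5. B. Ravindra and A. K. Mallik, *Chaotic response of a harmonically excited mass on an isolator with non-linear stiffness and damping characteristics*, J. Sound Vib. 182 (1995), 345–353.
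6. J. Cheng and X.-S. Yang, *Variation of entropy in the Duffing system with the amplitude of the external force*, arXiv:2512.19119 (2025).
7. U. Parlitz and W. Lauterborn, *Superstructure in the bifurcation set of the Duffing equation*, Phys. Lett. A 107 (1985), 351–355.
8. J. G. Byatt-Smith, *Regular and chaotic solutions of Duffing's equation for large forcing*, IMA J. Appl. Math. 37 (1986).
9. G. Eilenberger and K. Schmidt, *Poincaré maps of Duffing-type oscillators and their reduction to circle maps. I. Analytic results*, J. Phys. A 25 (1992).
10. Q. Wang and L.-S. Young, *Strange attractors in periodically-kicked limit cycles and Hopf bifurcations*, Commun. Math. Phys. 240 (2003), 509–529.
11. C. L. Siegel and J. K. Moser, *Lectures on Celestial Mechanics*, Springer, 1971.
12. A. H. Nayfeh and D. T. Mook, *Nonlinear Oscillations*, Wiley, 1979, Chapter 2.
13. J. Kennedy and J. A. Yorke, *Topological horseshoes*, Trans. Amer. Math. Soc. 353 (2001), 2513–2530.
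14. D. Ruelle, *An inequality for the entropy of differentiable maps*, Bol. Soc. Brasil. Mat. 9 (1978), 83–87.
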